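\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\HS}{\mathrm{HS}}

\title[Beurling--Kato theory without power bounds]{Beurling--Kato theory without power boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all bounded operators $T$ on a Banach space that satisfy Kato's condition $\sup_n\|(\zeta-T^n)^{-1}\|<\infty$ at some point $\zeta$ of the unit circle. They are the operators having a power whose adjoint is the direct sum of a Ritt operator and the inverse of a Ritt operator. Equivalently, that power has a Hardy--Sobolev calculus on a double Stolz domain. It follows that in the discrete Kato criterion of Borichev, Gomilko and Tomilov power boundedness can be replaced by $\|T^n\|\le\exp(n^{1/2+o(1)})$, and the exponent $1/2$ is optimal. We also describe the sets of powers on which the condition may be tested. For Beurling's norm gaps we identify the polynomials for which no growth assumption is needed, and find the optimal gap along every sequence of powers with bounded quotients. Finally, we compute the exponential defect of every Ritt operator.
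\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By theorems of Beurling \cite{Beurling}, Kato \cite{Kato} and Neuberger \cite{Neuberger}, holomorphy of a $C_0$-semigroup can be detected from one resolvent bound, or from one polynomial norm gap, for the semigroup operators at small times. A modern account is given in \cite{Fackler}. In discrete time the role of holomorphic semigroups is played by \emph{Ritt operators}, that is, bounded operators $T$ on a Banach space $X$ with $\sigma(T)\subset\overline\D$ and
\[
\sup_{|\lambda|>1}|\lambda-1|\,\|(\lambda-T)^{-1}\|<\infty .
\]

The corresponding theory is due to Borichev, Gomilko and Tomilov \cite{BGT}. They showed that Ritt operators are characterised by a bounded Hardy--Sobolev calculus on a Stolz domain. For \emph{power bounded} $T$ with
\begin{equation}\label{eq:per}
\sigma(T)\cap\T\subset\{1\},
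\end{equation}
they proved that the Ritt property is equivalent to Kato's condition
\begin{equation}\label{eq:kato}
\sup_{n\ge1}\|(\zeta-T^n)^{-1}\|<\infty\qquad\text{for some }\zeta\in\T\setminus\{1\},
\end{equation}
and also to Beurling's condition
\begin{equation}\label{eq:beur}
\gamma(w,T):=\lim_{p\to\infty}\Bigl(\sup_{n\ge1}\|w(T^n)^p\|\Bigr)^{1/p}<\|w\|_\infty .
\end{equation}
Here $w$ is any function in a weighted Wiener algebra with $|w(1)|<\|w\|_\infty$. See \cite[Theorem 4.11, Corollaries 7.8 and 7.19]{BGT}.

Badea \cite{Badea} then analysed the bound $\sup_n\|I-T^n\|<2$ without \eqref{eq:per}, and considered powers taken from a set $\cN\subset\N$. He showed that \eqref{eq:kato} may be tested along any sequence with $n_{k+1}/n_k\to1$. For $1<c<2$ he characterised the sets $\cN$ for which \eqref{eq:per} and $\sup_{n\in\cN}\|I-T^n\|\le c$ imply the Ritt property. These two results \cite[Theorems D and E]{Badea} again assume power boundedness. At the endpoint $c=1$ he dispenses with it under additional phase conditions.

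Power boundedness is half of the Ritt property, so one would like to obtain it as a conclusion. In this paper we find out exactly when this is possible. If $\sup_n\|w(T^n)\|=\infty$, we put $\gamma(w,T)=\infty$. Our main results are the following, where $T$ is an arbitrary bounded operator.

\begin{itemize}[leftmargin=2.4em]
\item[(i)] Under \eqref{eq:per}, condition \eqref{eq:kato} holds if and only if $T^*$ is the direct sum of a Ritt operator and the inverse of a Ritt operator. This is also equivalent to a bounded Hardy--Sobolev calculus for $T$ on a double Stolz domain (Theorem~\ref{thm:main}). Without \eqref{eq:per}, condition \eqref{eq:kato} holds if and only if some power of $T$ has these properties (Corollary~\ref{cor:all}).

\item[(ii)] If \eqref{eq:per} and \eqref{eq:kato} hold, then $T$ is Ritt as soon as, for each $\beta>1/2$, one has $\|T^n\|\le\exp(n^\beta)$ for infinitely many $n$ (Theorem~\ref{thm:growth}). The number $1/2$ cannot be increased.

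\item[(iii)] Under \eqref{eq:per}, it suffices to test \eqref{eq:kato} along a set $\cN$ that samples every arc around $\zeta$, and no other set will do (Proposition~\ref{prop:sampling}). Moreover, \cite[Theorem E]{Badea} is true for all bounded operators (Corollary~\ref{cor:02}). For instance, \eqref{eq:per} and $\sup_k\|I-T^{k^2}\|<2$ imply that $T$ is Ritt.

\item[(iv)] Let $w$ be a polynomial with $|w(1)|<\|w\|_\infty$. Then \eqref{eq:per} and \eqref{eq:beur} characterise Ritt operators among all bounded operators if and only if $w'(1)\ne0$ and $w(0)\ne w(1)$ (Corollary~\ref{cor:beur} and Example~\ref{ex:poly}). Along any set $\cN$ with bounded quotients we find the optimal constant that replaces $\|w\|_\infty$ (Theorem~\ref{thm:beur}).

\item[(v)] For a Ritt operator $T$ and any $w$ in the Wiener algebra, $\gamma(w,T)$ is the maximum of $|w|$ over an explicit compact set depending only on $T$ (Theorem~\ref{thm:exact}).
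\end{itemize}

In \cite{BGT} and \cite{Badea} one passes from $T^n$ to $T$ by factorising $\lambda^n-T^n$ and estimating one factor by the power bound. For the operators in (i) that factor may grow exponentially. We first prove a crude polynomial estimate. Assuming that the sharp estimate fails, we then rescale at the points where it fails most. The hypothesis turns into a family of linear equations for a nonzero limit function, and these equations force the function to vanish. The Hardy--Sobolev calculus of \cite{BGT} is used as it stands. For a general symbol we do not decide what happens when the defect equals the optimal constant in (iv).

Section~\ref{sec:prelim} contains background material. The resolvent estimate behind (i) is proved in Section~\ref{sec:circle}, and its consequences are drawn in Section~\ref{sec:split}. Section~\ref{sec:beur} deals with norm gaps, Section~\ref{sec:ex} with sharpness, and Section~\ref{sec:exact} with (v).

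\section{Preliminaries on Ritt operators and sampled powers}\label{sec:prelim}

\subsection{Notation and conventions}
The Banach space $X\neq\{0\}$ is complex, $T\in\cL(X)$, and $R(\lambda):=(\lambda-T)^{-1}$. A bound on an inverse includes the assertion that the inverse exists. Constants $C$ may depend on the operator and the other fixed data, and may change from line to line. The Wiener algebra $A^1(\D)$ consists of the power series with absolutely summable coefficients, and $\|w\|_\infty=\max_\T|w|$. For $\sigma>1$ let
\[
S_\sigma:=\{z\in\D:\ |1-z|<\sigma(1-|z|)\}.
\]

A bounded family $(A_n)\subset\cL(X)$ defines a diagonal operator $\bigoplus A_n$ on $\ell^\infty(X)$. It is invertible if and only if $\sup_n\|A_n^{-1}\|<\infty$. If $U$ is power bounded and $w\in A^1(\D)$, then Gelfand theory, applied in a maximal commutative subalgebra containing $U$, gives
\begin{equation}\label{eq:smt}
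\sigma(w(U))=w(\sigma(U)).
\end{equation}

\subsection{Ritt operators}
We shall use the following known facts.

\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item $T$ is Ritt if and only if it is power bounded and $\sup_nn\|T^n(I-T)\|<\infty$. In that case $\sigma(T)\subset\overline{S_\sigma}$ for some $\sigma>1$. See \cite{NZ} and \cite[Section 2]{BGT}.
\item If $T$ is Ritt, then so is $\bigoplus_{n\ge1}T^n$. In particular, $\sup_n\|(\eta-T^n)^{-1}\|<\infty$ for all $\eta\in\T\setminus\{1\}$ \cite[Lemma 7.5]{BGT}.
\item Let $\HS(S_\tau)$ be the space of holomorphic functions on $S_\tau$ with derivative in the Smirnov class $E^1(S_\tau)$, normed by $\sup|f|+\int_{\partial S_\tau}|f'|\,|dz|$. It is a Banach algebra of functions continuous on $\overline{S_\tau}$, and polynomials are dense in it. If $T$ is Ritt and $\tau$ is large enough, there is a bounded unital homomorphism $f\mapsto f(T)$ on $\HS(S_\tau)$ that agrees with the Riesz--Dunford calculus for $f$ holomorphic near $\overline{S_\tau}$ \cite[Section 3, Theorems 4.4 and 4.5]{BGT}.
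\item The map $z\mapsto z^n$ sends $S_\tau$ into itself, and $\sup_n\int_{\partial S_\tau}n|z|^{n-1}|dz|<\infty$ \cite[Lemmas 3.7 and 7.1]{BGT}.
\item If $\sigma(T)=\{1\}$ and $\sup_{n\in\Z}\|T^n\|<\infty$, then $T=I$ (Gelfand's theorem).
\end{enumerate}

\begin{definition}
An operator \emph{splits} if the space is the direct sum of two closed invariant subspaces, possibly zero, such that the first restriction is Ritt and the second is the inverse of a Ritt operator.
\end{definition}

The adjoint of a splitting operator clearly splits.

\begin{lemma}\label{lem:easy}
If $T^*$ splits, then for every $\eta\in\T\setminus\{1\}$,
\[
\sup_{n\ge1}\ \max_{0\le j\le n}\|T^j(\eta-T^n)^{-1}\|<\infty .
\]
\end{lemma}

\begin{proof}
It suffices to consider the two summands of $T^*$. On the first we apply (R1) and (R2). If the second is $V^{-1}$ with $V$ Ritt, we apply them to the right-hand side of
$V^{-j}(\eta-V^{-n})^{-1}=-\bar\eta\,V^{n-j}(\bar\eta-V^n)^{-1}$.
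\end{proof}

\subsection{Sampled powers}
An infinite set $\cN\subset\N$ has \emph{bounded quotients} if there is $q>1$ such that
\begin{equation}\label{eq:q}
\cN\cap[x,qx]\ne\emptyset,\qquad x\ge1 .
\end{equation}
The next notion is taken from \cite[Definition 3.1]{Badea}, where it is stated for arcs. It originates in \cite[Lemma 5.4]{BGT}.

\begin{definition}
The set $\cN$ \emph{samples} a compact set $\Lambda\subset\T\setminus\{1\}$ if there are $\theta_0\in(0,\pi)$ and $L>0$ such that, whenever $0<|\theta|\le\theta_0$, some $n=n(\theta)\in\cN$ satisfies $e^{in\theta}\in\Lambda$ and $n|\theta|\le L$.
\end{definition}

With $\delta_0:=\min\{|\varphi|:e^{i\varphi}\in\Lambda\}>0$ we then have $\delta_0\le n(\theta)|\theta|\le L$. Hence $\cN$ has bounded quotients, and we take $q\ge L/\delta_0$ in \eqref{eq:q}. An increasing sequence with $n_{k+1}/n_k\to1$ samples every closed arc of positive length in $\T\setminus\{1\}$ \cite[Lemma 3.4]{Badea}.

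We need three algebraic identities. The first is
\begin{equation}\label{eq:fact}
\lambda^n-T^n=(\lambda-T)Q_n(\lambda),\qquad Q_n(\lambda):=\sum_{j=0}^{n-1}\lambda^{n-1-j}T^j .
\end{equation}
For $0\ne\mu\in\rho(T^n)$, partial fractions and differentiation in $\mu$ give
\begin{align}
\mu(\mu-T^n)^{-1}&=\frac1n\sum_{\omega^n=\mu}\omega R(\omega),\label{eq:pf1}\\
\mu T^n(\mu-T^n)^{-2}&=\frac1{n^2}\sum_{\omega^n=\mu}\omega TR(\omega)^2 .\label{eq:pf2}
\end{align}

\section{Kato's condition: the resolvent on the unit circle}\label{sec:circle}

In this section we assume that \eqref{eq:per} holds, that $\cN$ samples $\Lambda$, and that
\begin{equation}\label{eq:K}
K:=\sup_{n\in\cN}\ \sup_{\eta\in\Lambda}\|(\eta-T^n)^{-1}\|<\infty .
\end{equation}
Nothing is assumed about the growth of the powers or about the spectral radius of $T$. Let $\Lambda'$ be the closed $1/(2K)$-neighbourhood of $\Lambda$ in $\C$. By the Neumann series and the identity $(\mu'-T^n)(\mu-T^n)^{-1}=I+(\mu'-\mu)(\mu-T^n)^{-1}$,
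\begin{equation}\label{eq:K2}
\|(\mu-T^n)^{-1}\|+\|(\mu'-T^n)(\mu-T^n)^{-1}\|\le C,\qquad \mu,\mu'\in\Lambda',\ n\in\cN .
\end{equation}
Our aim is to bound the function
\[
D(\theta):=|\theta|\,\|R(e^{i\theta})\|,\qquad 0<|\theta|\le\pi .
\]

\subsection{A polynomial bound}

\begin{lemma}\label{lem:poly}
There is $\nu>0$ such that $D(\theta)=o(|\theta|^{-\nu})$ as $\theta\to0$.
\end{lemma}

\begin{proof}
Fix $\eta\in\Lambda$ and put
\[
g_n:=(\eta-T^n)^{-1},\qquad H(n):=\max_{0\le j\le n}\|T^jg_n\|,\qquad n\in\cN .
\]
Both $g_n$ and $T^ng_n=\eta g_n-I$ have norm at most $K+1$. Fix an integer $p\ge2q$. We claim that
\begin{equation}\label{eq:H}
H(n)\le CH(m)\qquad\text{if } m,n\in\cN,\quad m\le n\le pm .
\end{equation}

Write $g=g_m$ and $h=T^mg$. An integer $l\in[0,pm]$ has the form $um+j$ with integers $0\le u\le p-1$ and $0\le j\le m$. Then $T^lg^p=h^ug^{p-1-u}T^jg$, so
\[
\|T^lg^p\|\le(K+1)^{p-1}H(m),\qquad 0\le l\le pm .
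\]
Expanding $I=(\eta g-h)^{2p}$ gives $I=g^pA+h^pB$. Here $A$ and $B$ are polynomials in $g$ and $h$, with norms bounded in terms of $p$ and $K$. Thus, for $0\le j\le n$,
\[
T^jg_n=(T^jg^p)\,A\,g_n+(T^{j+pm-n}g^p)\,B\,(T^ng_n).
\]
Since $j$ and $j+pm-n$ lie in $[0,pm]$, this proves \eqref{eq:H}.

By \eqref{eq:q} there is a sequence $(m_k)\subset\cN$ with $2m_k\le m_{k+1}\le pm_k$. Iterating \eqref{eq:H} along it gives $H(n)\le Cn^{\nu_0}$ on $\cN$ for some $\nu_0>0$. Finally, let $0<|\theta|\le\theta_0$ and $n=n(\theta)$. By \eqref{eq:fact},
\[
R(e^{i\theta})=\bigl(Q_n(e^{i\theta})g_n\bigr)\,(\eta-T^n)(e^{in\theta}-T^n)^{-1}.
\]
So \eqref{eq:K2} yields $D(\theta)\le Cn|\theta|H(n)\le C|\theta|^{-\nu_0}$, and we take $\nu=\nu_0+1$.
\end{proof}

\subsection{Interpolation from the circle}
The next lemma extends bounds from $\T$ to a complex neighbourhood whose size does not depend on the bounds. Put $\Delta(r):=\max_{r\le|\theta|\le\pi}D(\theta)$.

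\begin{lemma}\label{lem:interp}
There is $a\in(0,1)$ such that, for real $\theta$ and complex $z$,
\[
\|R(e^{iz})\|\le\frac{C}{|\theta|}\,\Delta(|\theta|/q),\qquad 0<|\theta|\le\pi,\quad|z-\theta|\le a|\theta| .
\]
\end{lemma}

\begin{proof}
For $|\theta|\ge\theta_0$ and small $a$ this follows from \eqref{eq:per} by compactness, since $\Delta\ge D(\pi)>0$. Let $|\theta|\le\theta_0$, and put $n=n(\theta)$, $\eta=e^{in\theta}$ and $\lambda=e^{iz}$. If $e^{aL}-1\le1/(2K)$, then $\lambda^n\in\Lambda'$, and so $\lambda\in\rho(T)$.

The polynomial $Q_n$ has degree $n-1$. Lagrange interpolation at the $n$th roots of $\eta$ gives
\[
Q_n(\lambda)=\sum_{\omega^n=\eta}p_\omega(\lambda)Q_n(\omega),\qquad p_\omega(\lambda):=\frac1n\sum_{j=0}^{n-1}(\lambda/\omega)^j .
\]
By \eqref{eq:fact} this means that
\[
R(\lambda)=(\eta-T^n)(\lambda^n-T^n)^{-1}\sum_{\omega^n=\eta}p_\omega(\lambda)R(\omega).
\]
Parseval's identity gives $\sum_\omega|p_\omega(\lambda)|^2=\frac1n\sum_{j<n}|\lambda|^{2j}\le e^{2aL}$. The principal arguments of the nodes $\omega$ are $2\pi/n$ apart and have modulus at least $\delta_0/n\ge|\theta|/q$. Therefore
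\[
\sum_{\omega^n=\eta}\|R(\omega)\|^2\le Cn^2\Delta(|\theta|/q)^2 .
\]
It remains to apply \eqref{eq:K2}, the Cauchy--Schwarz inequality and $n\le L/|\theta|$.
\end{proof}

\subsection{Rescaling}
The points $\theta_k$ below are chosen in the manner of P\'olya peaks.

\begin{theorem}\label{thm:circle}
Under the assumptions of this section,
\begin{equation}\label{eq:circle}
B:=\sup_{\xi\in\T\setminus\{1\}}|\xi-1|\,\|R(\xi)\|<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $D$ is unbounded. By Lemma~\ref{lem:poly}, for each $k\in\N$ the function $D(\theta)\min\{1,k|\theta|\}^\nu$ attains its maximum at some $\theta_k\ne0$. Put $r_k=|\theta_k|$ and $D_k=D(\theta_k)$. The maximal values tend to infinity, so $D_k\to\infty$ and $r_k\to0$. By maximality,
\begin{equation}\label{eq:peak}
\Delta(r)\le D_k\max\{1,r_k/r\}^\nu,\qquad 0<r\le\pi .
\end{equation}

Choose $\ell_k\in\cL(X)^*$ of norm one with $\ell_k(R(e^{i\theta_k}))=\|R(e^{i\theta_k})\|$, and set
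\[
G(z):=e^{iz}R(e^{iz}),\qquad F_k(s):=\frac{r_k}{D_k}\,\ell_k\bigl(G(r_ks)\bigr).
\]
Then $|F_k(\theta_k/r_k)|=1$. For real $x$ with $0<|x|\le\pi/r_k$, Lemma~\ref{lem:interp}, \eqref{eq:peak} and Cauchy's inequality give
\begin{equation}\label{eq:Fk}
\begin{aligned}
|F_k(s)|&\le C|x|^{-1}(1+|x|^{-\nu}),&&|s-x|\le a|x|,\\
|F_k'(s)|&\le C|x|^{-2}(1+|x|^{-\nu}),&&|s-x|\le a|x|/2 .
\end{aligned}
\end{equation}
After passing to a subsequence, $F_k$ converges locally uniformly on the union of the discs $|s-x|<a|x|$, $x\in\R\setminus\{0\}$. The limit $F$ is holomorphic and satisfies the same bounds, and $|F(1)|=1$ or $|F(-1)|=1$.

Fix an interval $J\subset(0,2\pi)$ of positive length with $e^{i\varphi}\in\Lambda'$ for $\varphi\in J$. Since $G'(z)=-ie^{iz}TR(e^{iz})^2$, it follows from \eqref{eq:pf2} and \eqref{eq:K2} that
\begin{equation}\label{eq:sum}
\Bigl|\sum_{j:\ -\pi n<\varphi+2\pi j\le\pi n}F_k'\Bigl(\frac{\varphi+2\pi j}{nr_k}\Bigr)\Bigr|\le C\,\frac{(nr_k)^2}{D_k},\qquad \varphi\in J,\ n\in\cN .
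\end{equation}
Given $\varepsilon>0$, use \eqref{eq:q} to choose $n_k\in\cN$ with $\varepsilon\le n_kr_k\le q\varepsilon$ for large $k$. Along a subsequence, $n_kr_k\to t\in[\varepsilon,q\varepsilon]$. By \eqref{eq:Fk} and dominated convergence, \eqref{eq:sum} yields
\begin{equation}\label{eq:period}
\sum_{j\in\Z}F'\Bigl(\frac{\varphi+2\pi j}{t}\Bigr)=0,\qquad\varphi\in J .
\end{equation}

By \eqref{eq:Fk}, this series converges uniformly in a complex neighbourhood of each point of $\R\setminus2\pi\Z$. Its sum is therefore real analytic there, and it is $2\pi$-periodic. Hence \eqref{eq:period} holds for all $\varphi\in\R\setminus2\pi\Z$, and for arbitrarily small $t>0$.

Now fix a real $x\ne0$, let $t$ be small, and take $\varphi=tx$. We obtain
\[
|F'(x)|\le\sum_{j\ne0}|F'(x+2\pi j/t)|\le Ct^2 .
\]
Thus $F'=0$ on $\R\setminus\{0\}$. Since $F(x)\to0$ as $x\to\pm\infty$, we get $F(1)=F(-1)=0$, a contradiction.
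\end{proof}

\section{Kato's condition: splitting and Hardy--Sobolev calculus}\label{sec:split}

Estimate \eqref{eq:circle} is a discrete form of bisectoriality. For bisectorial operators the spectral projections, which are given by Cauchy integrals, need not be bounded; see \cite{WW}. Here Kato's condition supplies the missing bound.

\subsection{The spectral projection}

\begin{proposition}\label{prop:Y}
Under the assumptions of Section~\ref{sec:circle}, the restriction of $T$ to $Y:=\overline{(I-T)X}$ splits.
\end{proposition}

\begin{proof}
Put $h(\xi):=(\xi-1)R(\xi)$. This function is continuous on $\T\setminus\{1\}$ and bounded by $B$, and $R(\xi)(I-T)=I-h(\xi)$. Fix $\eta\in\Lambda$ and let $P_n:=\eta(\eta-T^n)^{-1}$ for $n\in\cN$. These operators leave $Y$ invariant. By \eqref{eq:pf1},
\[
P_n(I-T)=\frac1n\sum_{\omega^n=\eta}\omega\,(I-h(\omega)).
\]
These Riemann sums converge in norm. As $\|P_n\|\le K$, the sequence $P_n$ converges strongly on $Y$ to some $P\in\cL(Y)$ commuting with $T$ and its resolvent. Moreover, $P_n-P_n^2=-\eta T^n(\eta-T^n)^{-2}$, so \eqref{eq:pf2} gives
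\[
\|(P_n-P_n^2)(I-T)\|\le\frac C{n^2}\sum_{\omega^n=\eta}\frac1{|1-\omega|}\le C\,\frac{\log(n+1)}n .
\]
Hence $P$ is a projection. Let $T_+$ and $T_-$ be the restrictions of $T$ to $Y_+:=PY$ and $Y_-:=(I-P)Y$.

For $|\lambda|\ne1$ put
\[
A_n(\lambda):=\frac{\lambda-1}n\sum_{\omega^n=\eta}\frac{\omega R(\omega)}{\lambda-\omega}=P_n+\frac1n\sum_{\omega^n=\eta}\frac{\omega h(\omega)}{\lambda-\omega}.
\]
The first expression shows that
\[
(\lambda-T)A_n(\lambda)=(\lambda-1)\Bigl(P_n+\frac1n\sum_{\omega^n=\eta}\frac{\omega}{\lambda-\omega}\,I\Bigr).
\]
The second shows that $A_n(\lambda)$ converges strongly on $Y$ to
\[
A(\lambda):=P+\frac1{2\pi}\int_\T\frac{\xi h(\xi)}{\lambda-\xi}\,|d\xi| .
\]
This function is holomorphic off $\T$, commutes with $T$ and $P$, and satisfies
\begin{equation}\label{eq:A}
(\lambda-T)A(\lambda)=\begin{cases}(\lambda-1)P,&|\lambda|>1,\\(\lambda-1)(P-I),&|\lambda|<1 .\end{cases}
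\end{equation}
Also, for $|\lambda|>1$ the difference
\[
A(\lambda)-A(1/\bar\lambda)=\frac1{2\pi}\int_\T\frac{|\lambda|^2-1}{|\lambda-\xi|^2}\,h(\xi)\,|d\xi|
\]
is a Poisson integral, so its norm is at most $B$.

On $Y_+$, formula \eqref{eq:A} gives $A(\lambda)=(\lambda-1)(\lambda-T_+)^{-1}$ for $|\lambda|>1$. It also gives $A(\lambda)=0$ on the nonempty open set $\D\cap\rho(T)$, and hence on all of $\D$. So $\|(\lambda-1)(\lambda-T_+)^{-1}\|\le B$ for $|\lambda|>1$, and $T_+$ is Ritt.

In the same way, on $Y_-$ we have $A(\lambda)=0$ for $|\lambda|>1$ and $A(\lambda)=-(\lambda-1)(\lambda-T_-)^{-1}$ for $|\lambda|<1$. Thus $T_-$ is invertible. For $|z|>1$ and $\lambda=1/z$, the operator
\[
(z-1)(z-T_-^{-1})^{-1}=T_-(\lambda-1)(\lambda-T_-)^{-1}
\]
has norm at most $B\|T\|$. So $T_-^{-1}$ is Ritt.
\end{proof}

\subsection{The characterisation}
The \emph{double Stolz domain} $\Omega_\tau$ is the subset $S_\tau\cup\{1/z:z\in S_\tau\}$ of the Riemann sphere. Let $\HS(\Omega_\tau)$ consist of the functions $f$ on $\Omega_\tau$ for which $f_+(z):=f(z)$ and $f_-(z):=f(1/z)$ belong to $\HS(S_\tau)$ and have a common value at $1$, denoted by $f(1)$. It is a Banach algebra under the larger of the two norms. A \emph{bounded $\HS(\Omega_\tau)$-calculus} for $T$ is a bounded unital homomorphism $\Phi:\HS(\Omega_\tau)\to\cL(X)$ with $\Phi((1+z)^{-1})=(I+T)^{-1}$.

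\begin{theorem}\label{thm:main}
Let $T\in\cL(X)$ satisfy $\sigma(T)\cap\T\subset\{1\}$, and let $\cN$ sample $\Lambda$. The following assertions are equivalent.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\sup_{n\in\cN}\sup_{\eta\in\Lambda}\|(\eta-T^n)^{-1}\|<\infty$.
\item $\sup_{n\ge1}\|(\eta-T^n)^{-1}\|<\infty$ for every $\eta\in\T\setminus\{1\}$.
\item $T^*$ splits.
\item $T$ has a bounded $\HS(\Omega_\tau)$-calculus for some $\tau>1$.
\end{enumerate}
They are also equivalent to \eqref{eq:kato} and, if $X$ is reflexive, to the splitting of $T$.
\end{theorem}

\begin{proof}
The implication (b)$\Rightarrow$(a) follows from the Neumann series and compactness, and (c)$\Rightarrow$(b) is contained in Lemma~\ref{lem:easy}.

Assume (a), and keep the notation of the preceding proof. Choose $\xi_k\in\T\setminus\{1\}$ with $\xi_k\to1$, and put $E_k:=h(\xi_k)$. Then
\begin{equation}\label{eq:E}
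\|E_k\|\le B,\qquad (I-E_k)X\subset Y,\qquad\|(I-T)E_k\|\le|\xi_k-1|(1+B)\to0 .
\end{equation}

(a)$\Rightarrow$(c). Let $E$ be a cluster point of $(E_k^*)$ in the weak$^*$ operator topology. By \eqref{eq:E}, $(I-T^*)E=E(I-T^*)=0$. Each $E_k^*$ is the identity on $\ker(I-T^*)=Y^\perp$. So $E$ is a projection onto $Y^\perp$ commuting with $T^*$. Restriction of functionals is an isomorphism of $\ker E$ onto $Y^*$, and it intertwines $T^*$ with $(T|_Y)^*$. Hence $T^*$ is similar to $(I\oplus T_+^*)\oplus T_-^*$, and so it splits.

(a)$\Rightarrow$(d). For large $\tau$, (R3) shows that $\Phi_Y(f):=f_+(T_+)\oplus f_-(T_-^{-1})$ is a bounded homomorphism from $\HS(\Omega_\tau)$ to $\cL(Y)$. For $f$ in the ideal $\{f(1)=0\}$ set
\[
\Phi(f):=\lim_{k\to\infty}\Phi_Y(f)(I-E_k).
\]
If $f_+$ and $f_-$ are polynomials, then $\Phi_Y(f)=G_f(I-T)|_Y$ with $G_f\in\cL(Y)$, and the limit exists in norm by \eqref{eq:E}. Such $f$ are dense in the ideal. Hence the limit exists on the whole ideal, and $\|\Phi(f)\|\le(1+B)\|\Phi_Y(f)\|$.

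The operator $\Phi(f)$ maps $X$ into $Y$. It equals $\Phi_Y(f)$ on $Y$, because $E_k\to0$ strongly there. Therefore $\Phi(f)\Phi(g)=\Phi_Y(f)\Phi(g)=\Phi(fg)$ on the ideal, and we extend $\Phi$ by $\Phi(1)=I$. For $f=(1+z)^{-1}-\frac12$ we have $\Phi_Y(f)=\frac12(I+T)^{-1}(I-T)|_Y$. By \eqref{eq:E}, $\Phi(f)=(I+T)^{-1}-\frac12I$, as required.

(d)$\Rightarrow$(b). Let $f=(\eta-z^n)^{-1}$. Both $f_+$ and $f_-$ have the form $u(z^n)$, with $u$ holomorphic near $\overline{S_\tau}$ and independent of $n$. By (R4) the norm of $f$ is bounded in $n$. With $r=(1+z)^{-1}$ we have $f\cdot(\eta r^n-(1-r)^n)=r^n$. Applying $\Phi$ and multiplying by $(I+T)^n$ gives $\Phi(f)=(\eta-T^n)^{-1}$.

Finally, \eqref{eq:kato} implies (a) for $\cN=\N$ and a small arc $\Lambda$ around $\zeta$, and it follows from (b). The last assertion is obtained by taking adjoints.
\end{proof}

\subsection{Growth of the powers}

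\begin{theorem}\label{thm:growth}
Let $T$ satisfy the equivalent conditions of Theorem~\ref{thm:main}. Then $T$ is Ritt if and only if
\begin{equation}\label{eq:growth}
\text{for every }\beta>1/2,\quad\|T^n\|\le\exp(n^\beta)\quad\text{for infinitely many }n .
\end{equation}
\end{theorem}

\begin{proof}
Necessity is clear. Assume \eqref{eq:growth}, and let $V^{-1}$, with $V$ Ritt, be the second summand of $T^*$, which we may suppose to act on a nonzero space. It suffices to show that $V=I$.

Since $\|V^{-n}\|\le\|T^n\|$, the spectral radius of $V^{-1}$ is at most $1$, and so $\sigma(V)=\{1\}$. Thus $V=e^{-A}$, where $A=(I-V)u(V)$ and $u(z)=-(\log z)/(1-z)$ is holomorphic near $1$. By (R1), $\|e^{-tA}\|+t\|Ae^{-tA}\|$ is bounded for $t\ge0$. Hence $e^{-zA}$ is bounded on a sector $|\arg z|\le\psi$ with $0<\psi<\pi/2$. Writing $e^{zA}=V^{-n}e^{-(n-z)A}$, we get
\[
\max_{|z|\le n\sin\psi}\|e^{zA}\|\le C\|T^n\| .
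\]

The entire function $e^{zA}$ is bounded on $|\arg z|\ge\pi-\psi$. The complementary sector has opening $\pi/\varrho$, where $\varrho=\pi/(2\pi-2\psi)>1/2$. Condition \eqref{eq:growth} with $\beta\in(1/2,\varrho)$ gives
\[
\liminf_{r\to\infty}r^{-\varrho}\log^+\max_{|z|\le r}\|e^{zA}\|=0 .
\]
By the Phragm\'en--Lindel\"of theorem, $e^{zA}$ is bounded on $\C$. It is therefore constant, and $A=0$.
\end{proof}

We now drop \eqref{eq:per}. The argument for the peripheral spectrum is that of \cite[Proposition 5.10]{BGT} and \cite[Theorem A]{Badea}.

\begin{corollary}\label{cor:all}
An operator $T\in\cL(X)$ satisfies \eqref{eq:kato} if and only if $(T^m)^*$ splits for some $m\ge1$. If \eqref{eq:kato} and \eqref{eq:growth} hold, then $T^m$ is Ritt and $T$ is power bounded.
\end{corollary}

\begin{proof}
Let $K$ be the supremum in \eqref{eq:kato}. If $\lambda\in\sigma(T)\cap\T$, then $|\zeta-\lambda^n|\ge1/K$ for all $n$. So $\lambda$ is a root of unity of order at most $\pi K$. If $m$ is a common multiple of these orders, then $T^m$ satisfies \eqref{eq:per} and \eqref{eq:kato}, and Theorem~\ref{thm:main} applies. Condition \eqref{eq:growth} passes to $T^m$, since $\|T^{m\lceil n/m\rceil}\|\le C\|T^n\|$. This gives the last assertion.

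Conversely, let $U=T^m$, suppose that $U^*$ splits, and take $\zeta\in\T$ with $\zeta^m\ne1$. Then
\[
(\zeta-T^n)^{-1}=\sum_{l=0}^{m-1}\zeta^{m-1-l}\,T^{nl}(\zeta^m-U^n)^{-1}.
\]
Here $T^{nl}=T^rU^j$ with $0\le r<m$ and $0\le j\le n$, so Lemma~\ref{lem:easy} gives \eqref{eq:kato}.
\end{proof}

Badea's invariant of a set $\cN$ is
\[
\alpha(\cN):=\lim_{L\to\infty}\ \liminf_{\theta\downarrow0}\ \max\{|1-e^{in\theta}|:\ n\in\cN,\ n\theta\le L\},
\]
where $\max\emptyset=0$. It equals $2$ if $n_{k+1}/n_k\to1$.

\begin{corollary}\label{cor:02}
Let $1<c<2$. The conditions \eqref{eq:per} and $\sup_{n\in\cN}\|I-T^n\|\le c$ imply the Ritt property for all bounded operators on all Banach spaces if and only if $c<\alpha(\cN)$.
\end{corollary}

\begin{proof}
If $c\ge\alpha(\cN)$, the implication fails for a normal contraction by \cite[Theorem E]{Badea}. If $c<c'<\alpha(\cN)$, then $\cN$ samples $\Lambda=\{\eta\in\T:|1-\eta|\ge c'\}$. The Neumann series gives \eqref{eq:K} with $K\le1/(c'-c)$. Since $\|T^n\|\le1+c$ on $\cN$, Theorem~\ref{thm:growth} applies.
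\end{proof}

\section{Beurling's condition: sufficiency}\label{sec:beur}

Throughout this section $\cN$ has bounded quotients. Let $\gamma_\cN(w,T)$ be the spectral radius of $\bigoplus_{n\in\cN}w(T^n)$ if this operator is bounded, and $\infty$ otherwise. Thus $\gamma_\N=\gamma$ and $\gamma_\cN(w,T)\le\sup_{n\in\cN}\|w(T^n)\|$. The threshold will be the scalar quantity
\[
\Theta_\cN(w):=\sup_{\sigma>1}\ \inf\Bigl\{\sup_{n\in\cN}|w(\lambda^n)|:\ \lambda\in\D\setminus S_\sigma,\ |1-\lambda|<1/\sigma\Bigr\}.
\]
Clearly $\Theta_\cN(w)\le\|w\|_\infty$. Equality holds if $n_{k+1}/n_k\to1$. Indeed, when $\lambda\to1$ tangentially, any given point of $\T$ is a limit of powers $\lambda^n$ with $n\in\cN$ and $n|\arg\lambda|\le5\pi$.

Put $M(x):=\max_{0\le j\le x}\|T^j\|\ge1$ for $x\ge0$.

\subsection{Resolvent bounds in terms of the powers}

\begin{lemma}\label{lem:doubling}
Let $w$ be a nonconstant polynomial with $\sup_{n\in\cN}\|w(T^n)\|<\infty$. Then there is $\nu>0$ such that
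\begin{equation}\label{eq:doubling}
M(tx)\le Ct^\nu M(x),\qquad t\ge1,\ x\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $w=\sum_{j=0}^da_jz^j$ with $a_d\ne0$. For $m\ge qd$ choose $n\in\cN$ with $m/(qd)\le n\le m/d$. Then
\[
a_dT^m=T^{m-dn}w(T^n)-\sum_{j<d}a_jT^{m-(d-j)n},
\]
so $\|T^m\|\le CM(m-n)$. Hence $M(x)\le CM\bigl((1-\frac1{qd})x\bigr)$ for all $x\ge0$, and we iterate.
\end{proof}

\begin{lemma}\label{lem:res}
Suppose that either $w$ is a nonconstant polynomial, or $T$ is power bounded and $w\in A^1(\D)$. If \eqref{eq:per} holds and $\gamma_\cN(w,T)<\Theta_\cN(w)$, then there is $\delta>1$ such that $\sigma(T)\subset S_\delta\cup\{1\}$ and
\begin{equation}\label{eq:res}
\|R(\lambda)\|\le C\,\frac{M(1/|1-\lambda|)}{|1-\lambda|},\qquad\lambda\notin S_\delta\cup\{1\},\quad|\lambda|\le2 .
\end{equation}
\end{lemma}

\begin{proof}
In both cases \eqref{eq:doubling} holds, so $\sigma(T)\subset\D\cup\{1\}$. Fix $c,c'$ with $\gamma_\cN(w,T)<c'<c<\Theta_\cN(w)$. We first show that
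\begin{equation}\label{eq:res1}
\|R(\lambda)\|\le CnM(n)\qquad\text{if }\lambda\in\D,\ n\in\cN,\ |w(\lambda^n)|\ge c' .
\end{equation}
In the polynomial case, the operators $(w(\lambda^n)-w(T^n))^{-1}$ are uniformly bounded, because $c'>\gamma_\cN(w,T)$. Moreover,
\[
w(\lambda^n)-w(T^n)=(\lambda-T)\sum_{j=1}^da_jQ_{jn}(\lambda),
\]
and the sum has norm at most $CnM(dn)\le CnM(n)$. In the power bounded case, \eqref{eq:smt} shows that the compact set $\{\mu\in\overline\D:|w(\mu)|\ge c'\}$ lies in the resolvent set of $\bigoplus_{n\in\cN}T^n$. Then \eqref{eq:res1} follows from \eqref{eq:fact}.

Choose $\sigma>1$ such that $\sup_{n\in\cN}|w(\lambda^n)|>c$ for all $\lambda\in\D\setminus S_\sigma$ with $|1-\lambda|<1/\sigma$. Choose $L\ge1$ such that $|w(\mu)-w(0)|\le(c-c')/2$ for $|\mu|\le e^{-L}$. For $\lambda$ as above we claim that there is $n\in\cN$ with
\[
|w(\lambda^n)|\ge c',\qquad n(1-|\lambda|)\le qL .
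\]
Indeed, take $n\in\cN$ with $|w(\lambda^n)|>c$. If $n(1-|\lambda|)>L$, then $|w(0)|\ge(c+c')/2$, and we may replace $n$ by any element of $\cN$ with $L\le n(1-|\lambda|)\le qL$.

Write $\varepsilon(\lambda):=\bigl||\lambda|-1\bigr|$. By \eqref{eq:res1} and \eqref{eq:doubling},
\begin{equation}\label{eq:res2}
\|R(\lambda)\|\le C\,\frac{M(1/\varepsilon(\lambda))}{\varepsilon(\lambda)},\qquad\lambda\notin S_\sigma\cup\T,\quad|1-\lambda|<1/\sigma .
\end{equation}
For $|\lambda|>1$ this comes from the Neumann series and \eqref{eq:doubling} instead.

We remove the singularity on $\T$ by the classical averaging argument for subharmonic functions. Let $\lambda\notin S_{2\sigma}$ and $0<r:=|1-\lambda|<1/(2\sigma)$. Put $\kappa=1/(4\sigma+4)$. The disc $|z-\lambda|\le\kappa r$ lies in $|1-z|<1/\sigma$. It misses $\overline{S_\sigma}$, since on it $\sigma(1-|z|)\le r/2+\sigma\kappa r<(1-\kappa)r\le|1-z|$. By \eqref{eq:res2} and \eqref{eq:per}, the disc is contained in $\rho(T)$, and on it
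\[
\log\|R(z)\|\le C+\log\frac{M(1/r)}r+(\nu+1)\log^+\frac r{\varepsilon(z)} .
\]
The area mean of the last term over the disc is bounded independently of $\lambda$. Since $\log\|R\|$ is subharmonic, $\|R(\lambda)\|\le CM(1/r)/r$.

The part of $\sigma(T)$ in $|1-\lambda|\ge1/(2\sigma)$ is a compact subset of $\D$. It therefore lies in $S_\delta$ for some $\delta\ge2\sigma$, and compactness completes the proof.
\end{proof}

\subsection{Automatic power boundedness}

\begin{lemma}\label{lem:pb}
Let $w$ be a polynomial with $w'(1)\ne0$ and $w(0)\ne w(1)$. If $\sup_{n\in\cN}\|w(T^n)\|<\infty$ and the conclusion of Lemma~\ref{lem:res} holds, then $T$ is power bounded.
\end{lemma}

\begin{proof}
Suppose not. Then there are integers $m_k\to\infty$ with $\|T^{m_k}\|=M(m_k)\to\infty$. Choose $\ell_k\in\cL(X)^*$ of norm $1/M(m_k)$ with $\ell_k(T^{m_k})=1$.

Take $\psi<\pi/2$ so close to $\pi/2$ that $S_\delta$ lies in the interior $\Pi$ of the convex hull of $1$ and the disc $|z|\le\sin\psi$. Let $\Gamma$ be the positively oriented boundary of $\{|\arg s|<\psi\}\cup\D$. For large $k$, the boundary of $\Pi\cup\{|z-1|<1/m_k\}$ surrounds $\sigma(T)$. It consists of an arc of the circle $|z|=\sin\psi$ and the image of $\Gamma_k:=\Gamma\cap\{|s|\le m_k\cos\psi\}$ under $s\mapsto1-s/m_k$. Put
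\[
F_k(s):=-\frac{\ell_k\bigl(R(1-s/m_k)\bigr)}{2\pi i\,m_k}\quad\text{on }\Gamma_k,\qquad F_k:=0\quad\text{on }\Gamma\setminus\Gamma_k .
\]
Since $|s|\ge1$ on $\Gamma$, \eqref{eq:res} shows that $(F_k)$ is bounded in $L^\infty(\Gamma)$. We pass to a subsequence with a weak$^*$ limit $F$, and write $\ell(f):=\int_\Gamma f(s)F(s)\,ds$.

Let $p_k$ be polynomials that tend to $0$ uniformly on $|z|=\sin\psi$. Suppose that $p_k(1-s/m_k)\to f(s)$ on $\Gamma$, and that $|p_k(1-s/m_k)|\le Ce^{-b|s|}$ on $\Gamma_k$ for some $b>0$. Then Cauchy's formula and dominated convergence give
\begin{equation}\label{eq:lim}
\ell_k(p_k(T))\longrightarrow\ell(f).
\end{equation}
On the straight parts of $\Gamma_k$ we have $|1-s/m_k|^2\le1-|s|\cos\psi/m_k$. Hence \eqref{eq:lim} applies to $p_k=z^{m_k}$, and
\begin{equation}\label{eq:one}
\ell(e^{-s})=1 .
\end{equation}

Put $W(s):=w(e^{-s})$. By \eqref{eq:q}, there are arbitrarily small $t>0$ such that $n_k/m_k\to t$ along a subsequence, with $n_k\in\cN$. Fix such a $t$. Along further subsequences, $n_k'/m_k\to t'$ with $n_k'\in\cN$, for arbitrarily small $t'>0$. For a fixed integer $j\ge0$, apply \eqref{eq:lim} to
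\[
p_k(z)=\bigl(w(z^{n_k'})-w(1)\bigr)^j\bigl(w(z^{n_k})-w(0)\bigr).
\]
The last factor provides the required decay. The operators $p_k(T)$ are uniformly bounded, while $\|\ell_k\|\to0$. Therefore
\[
\ell\Bigl(\bigl(W(t's)-w(1)\bigr)^j\bigl(W(ts)-w(0)\bigr)\Bigr)=0 .
\]

As $t'\to0$, the quotient $(W(t's)-w(1))/t'$ tends to $-w'(1)s$ and stays bounded by $C|s|$ on $\Gamma$. Since $w'(1)\ne0$, we obtain
\[
\ell\bigl(s^j(W(ts)-w(0))\bigr)=0,\qquad j\ge0 .
\]
The function $W(ts)-w(0)$ decays exponentially on $\Gamma$. Hence $u\mapsto\ell\bigl(e^{-us}(W(ts)-w(0))\bigr)$ is holomorphic in a neighbourhood of $[0,\infty)$. All its derivatives vanish at $0$, so it vanishes at $u=1$. Letting $t\to0$ gives $(w(1)-w(0))\,\ell(e^{-s})=0$, which contradicts \eqref{eq:one}.
\end{proof}

\begin{theorem}\label{thm:beur}
Let $\cN$ have bounded quotients, and let $T\in\cL(X)$ satisfy $\sigma(T)\cap\T\subset\{1\}$. Let $w$ be a polynomial with $w'(1)\ne0$ and $w(0)\ne w(1)$. If
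\[
\gamma_\cN(w,T)<\Theta_\cN(w),
\]
then $T$ is a Ritt operator. For power bounded $T$ the same holds for every $w\in A^1(\D)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:res} and \ref{lem:pb}, $M$ is bounded and \eqref{eq:res} holds. This is the Ritt estimate for $1<|\lambda|\le2$, and the Neumann series gives it for $|\lambda|>2$.
\end{proof}

\begin{corollary}\label{cor:beur}
Let $w$ be a polynomial with $w'(1)\ne0$ and $w(0)\ne w(1)$, and let $T\in\cL(X)$ be arbitrary. If $\gamma(w,T)<\|w\|_\infty$, then $T$ is power bounded and some power of $T$ is Ritt. If also $|w(1)|<\|w\|_\infty$, then $T$ is Ritt if and only if \eqref{eq:per} and \eqref{eq:beur} hold.
\end{corollary}

\begin{proof}
If $\lambda\in\sigma(T)\cap\T$, then $|w(\lambda^n)|\le\gamma(w,T)$ for all $n$, so the orbit of $\lambda$ avoids a fixed arc. As in Corollary~\ref{cor:all}, some $T^m$ satisfies \eqref{eq:per}. Since $\gamma(w,T^m)\le\gamma(w,T)<\Theta_\N(w)$, Theorem~\ref{thm:beur} applies to $T^m$. Under \eqref{eq:per} we may take $m=1$. The converse implication is \cite[Theorem 7.3]{BGT}.
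\end{proof}

\section{Examples and sharpness}\label{sec:ex}

We now show that the exponent, the duality, the sampling condition, the threshold and the conditions on $w$ in the preceding results are all needed.

\begin{example}[The exponent $1/2$]
Let $0<\alpha<1$, and let $J^\alpha$ be the Riemann--Liouville integral of order $\alpha$ on $L^2(0,1)$. It was used in \cite{Lyubich} to produce Ritt operators with one-point spectrum. It is a fractional power of the accretive Volterra operator, so it is sectorial of angle at most $\alpha\pi/2$; see \cite{Haase}. By (R1), $e^{-J^\alpha}$ is Ritt. Thus $T:=e^{J^\alpha}$ splits and satisfies \eqref{eq:kato} at every $\zeta\in\T\setminus\{1\}$. Since $\|J^{\alpha k}\|\le1/\Gamma(\alpha k+1)$, we have $\sigma(T)=\{1\}$ and
\[
\|T^n\|\le\sum_{k\ge0}\frac{n^k}{k!\,\Gamma(\alpha k+1)}\le\exp\bigl(Cn^{1/(1+\alpha)}\bigr).
\]
By (R5), $T$ is not power bounded. So for no $\beta>1/2$ does the bound $\|T^n\|=O(\exp(n^\beta))$ suffice in Theorem~\ref{thm:growth}, even on a Hilbert space.
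\end{example}

\begin{example}[The adjoint]
Let $X$ be the space of sequences $(x_j)_{j\in\Z\setminus\{0\}}$ that have a limit as $|j|\to\infty$, with the supremum norm. Let $T$ be multiplication by $d_j$, where $d_j=1-2^{-j}$ and $d_{-j}=1/d_j$ for $j\ge1$. Then \eqref{eq:per} and \eqref{eq:kato} hold. If $(T^nx)_{n\ge0}$ is bounded, then $x_j=0$ for $j<0$. If $(T^{-n}x)_{n\ge0}$ is bounded, then $x_j=0$ for $j>0$. In both cases $x$ has limit $0$. Hence $T$ does not split, although $T^*$ does.
\end{example}

\begin{proposition}\label{prop:sampling}
Let $\zeta\in\T\setminus\{1\}$ and let $\cN\subset\N$ be infinite. The conditions \eqref{eq:per} and $\sup_{n\in\cN}\|(\zeta-T^n)^{-1}\|<\infty$ imply that $T^*$ splits, for every bounded $T$, if and only if $\cN$ samples every closed arc in $\T\setminus\{1\}$ having $\zeta$ in its interior.
\end{proposition}

\begin{proof}
Sufficiency follows from the Neumann series and Theorem~\ref{thm:main}. Suppose that such an arc $\Lambda$ is not sampled. Then there are $\theta_j$ with $0<|\theta_j|\le1/j$ such that $e^{in\theta_j}\notin\Lambda$ whenever $n\in\cN$ and $n|\theta_j|\le j^2$. Let $T$ be the diagonal operator on $\ell^2$ with entries $\lambda_j=\exp(i\theta_j-|\theta_j|/j)$. It satisfies \eqref{eq:per}. For $n\in\cN$, either $|\lambda_j^n|\le1/e$ or $\lambda_j^n/|\lambda_j^n|\notin\Lambda$. So $(\zeta-T^n)^{-1}$ is bounded on $\cN$. The points $\lambda_j$ lie in no single Stolz domain, so the contraction $T$ is not Ritt. By Theorem~\ref{thm:growth}, $T^*$ does not split.
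\end{proof}

\begin{example}[The threshold]
Let $c>\Theta_\cN(w)$. For $j\ge2$ choose $\lambda_j\in\D\setminus S_j$ with $|1-\lambda_j|<1/j$ and $\sup_{n\in\cN}|w(\lambda_j^n)|\le c$. The diagonal operator on $\ell^2$ with these entries satisfies \eqref{eq:per} and $\sup_{n\in\cN}\|w(T^n)\|\le c$, and it is not Ritt. So the constant in Theorem~\ref{thm:beur} is optimal for every $\cN$ and $w$.

If $\cN$ has unbounded quotients, the same construction works for every $c>\max\{|w(0)|,|w(1)|\}$; compare \cite[Proposition 6.8]{BGT}. Indeed, if $n<nQ$ are consecutive elements of $\cN$ with $Q$ large, take $\lambda=\exp\bigl((iQ^{-1/3}-Q^{-2/3})/n\bigr)$. Each power of $\lambda$ with exponent in $\cN$ is then close to $1$ or to $0$.
\end{example}

\begin{example}[The conditions on $w$]\label{ex:poly}
Let $w$ be a polynomial with $|w(1)|<\|w\|_\infty$. If $w'(1)=0$, the $2\times2$ Jordan block $T$ with eigenvalue $1$ satisfies $w(T^n)=w(1)I$. So \eqref{eq:per} and \eqref{eq:beur} hold, but $T$ is not power bounded.

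Now let $w(0)=w(1)$. The following operator is in the spirit of \cite{KMOT}. With $d_j=1-2^{-j}$, $j\ge1$, define $T$ on $\C\oplus\ell^2$ by
\[
T\bigl(y,(x_j)\bigr)=\bigl(y,(d_jx_j+(d_j-1)y)\bigr).
\]
Then $\sigma(T)\subset[0,1]$, and for every polynomial $f$,
\[
f(T)\bigl(y,(x_j)\bigr)=\bigl(f(1)y,\ (f(d_j)x_j+(f(d_j)-f(1))y)\bigr).
\]
In particular $\|T^n\|^2\ge\sum_j(1-d_j^n)^2\to\infty$. On the other hand, $|w(x)-w(1)|\le Cx(1-x)$ on $[0,1]$, and so
\[
\sum_j|w(d_j^n)-w(1)|\le C\sum_jn2^{-j}e^{-n2^{-j}}\le C .
\]
With $b:=\max_{[0,1]}|w|$ this gives $\|w(T^n)^p\|\le b^p+Cpb^{p-1}$. By the maximum principle, $\gamma(w,T)\le b<\|w\|_\infty$.
\end{example}

\section{Beurling's condition: necessity. The exact defect}\label{sec:exact}

For a Ritt operator the strict inequality \eqref{eq:beur} can be replaced by an identity. Call $s$, with $\operatorname{Re}s>0$, \emph{regular} for $T$ if $\|R(e^{-rs})\|=O(1/r)$ as $r\downarrow0$. The points that are not regular form a cone $Z(T)$.

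\begin{theorem}\label{thm:exact}
Let $T\ne I$ be a Ritt operator. Then the spectrum of $U:=\bigoplus_{n\ge1}T^n$ is
\[
\Sigma(T):=\{0\}\cup\bigcup_{n\ge1}\sigma(T^n)\cup\{e^{-s}:s\in Z(T)\}.
\]
Consequently $\gamma(w,T)=\max_{\Sigma(T)}|w|$ for every $w\in A^1(\D)$.
\end{theorem}

\begin{proof}
Clearly $\sigma(T^n)\subset\sigma(U)$. If $0\notin\sigma(U)$, then $\sup_{n\in\Z}\|T^n\|<\infty$ and $\sigma(T)=\{1\}$, which is excluded by (R5). Suppose that $\operatorname{Re}s>0$ and $e^{-s}\notin\sigma(U)$. For $n=\lceil1/r\rceil$ we have $e^{-rns}\to e^{-s}$ as $r\downarrow0$. So \eqref{eq:fact} gives $\|R(e^{-rs})\|=O(n)$, and $s$ is regular. Thus $\Sigma(T)\subset\sigma(U)$.

Conversely, let $\mu\notin\Sigma(T)$. If $|\mu|\ge1$ and $\mu\ne1$, then $\mu\notin\sigma(U)$ by (R2). If $\mu=1$, then $\sigma(T)\subset\D$, so $\|T^n\|\to0$ and again $\mu\notin\sigma(U)$. Let $\mu=e^{-s}$ with $\operatorname{Re}s>0$. All the points $s_j=s+2\pi ij$, $j\in\Z$, are regular. The $n$th roots of $\mu$ are the numbers $e^{-s_j/n}$ with $-\pi n<\operatorname{Im}s_j\le\pi n$.

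The Ritt estimate on $\T$ and the Neumann series give $a>0$ such that $\|R(e^{-x+i\theta})\|\le C/|\theta|$ for $0<|\theta|\le\pi$ and $0\le x\le a|\theta|$. This covers all $j$ outside a finite set independent of $n$, and regularity covers the rest. Hence, for large $n$, the roots satisfy
\[
\|R(e^{-s_j/n})\|\le\frac{Cn}{1+|j|} .
\]
By \eqref{eq:pf2}, the operators $T^n(\mu-T^n)^{-2}$ are uniformly bounded. Since $T$ is power bounded, so are the operators
\[
\mu(\mu-T^n)^{-1}=I+(\mu-T^n)\,T^n(\mu-T^n)^{-2}.
\]
Therefore $\mu\notin\sigma(U)$. Finally, $\gamma(w,T)$ is the spectral radius of $w(U)$, and we apply \eqref{eq:smt}.
\end{proof}

Since $\Sigma(T)$ is a compact subset of $\D\cup\{1\}$, the maximum principle now gives \eqref{eq:beur} for every $w\in A^1(\D)$ with $|w(1)|<\|w\|_\infty$.

\end{document}
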